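\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rf}{{\mathrm f}}
\newcommand{\rp}{{\mathrm p}}

\begin{document}
\title{Blackwell's Renewal Theorem for a Strongly Mixing Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
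\maketitle

\begin{abstract}
We study the renewal measure of a random walk whose increments are stationary, strongly mixing and of positive mean. We prove that this measure, when it is locally finite, is asymptotically periodic. When the mean is finite, Blackwell's theorem holds if and only if the characteristic functions of the partial sums tend to zero in Ces\`aro mean at every nonzero frequency. No mixing rate and no higher moment are required: it is enough that the process be ergodic and that one of its mixing coefficients be smaller than $1/4$. Blackwell's theorem was previously known under absolute regularity. Our results extend to near-epoch dependent functionals and give the limit law of the overshoot, in particular for products of random matrices. An example shows that trivial tail $\sigma$-fields are not sufficient.
\end{abstract}

\section{Introduction}

Let $\XX=(X_i)_{i\in\Z}$ be a stationary sequence of real random variables with mean $\mu>0$, and let $S_n=X_0+\dots+X_{n-1}$. We are interested in the renewal measure
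\[
U(I)=\sum_{n\ge0}\P(S_n\in I),
\]
which gives the mean number of visits of the walk to a set $I$. One says that Blackwell's theorem holds if, for every bounded interval $I$,
\begin{equation}\label{eq:blackwell}
\lim_{t\to+\infty}U(t+I)=\frac{|I|}{\mu}.
\end{equation}
Our goal is to decide when \eqref{eq:blackwell} is true for increments that are strongly mixing ($\alpha$-mixing) in the sense of Rosenblatt \cite{Ros}.

For i.i.d.\ increments with finite mean the answer is classical. Blackwell \cite{Bla48,Bla53} showed that \eqref{eq:blackwell} holds when $X_0$ is not carried by a lattice $d\Z$. The lattice case is due to Erd\H os, Feller and Pollard \cite{EFP}.

For dependent increments, \eqref{eq:blackwell} is known when the process has some additional structure. Markov-modulated increments were treated by Kesten \cite{Kes} and Alsmeyer \cite{Als}, $m$-dependent ones by Janson \cite{Jan}, sequences with fading memory by Lalley \cite{Lal86}, and H\"older functions of Gibbs processes in \cite{GH,Lal89,Kom}. In a general stationary setting, Mori \cite{Mor}, Delasnerie \cite{Del} and Daley and Miyazawa \cite{DM} derive \eqref{eq:blackwell} from a mixing hypothesis made in continuous time, on the point process itself. The difficulty is to check such a hypothesis from the increments. This question was studied, in the language of special flows, by Gurevich \cite{Gur} and Blanchard \cite{Bln}. The result closest to ours is that of Berbee \cite{Ber}, who proved \eqref{eq:blackwell} for absolutely regular ($\beta$-mixing) increments under a non-lattice condition.

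Berbee's proof couples two copies of the process so that they eventually coincide. The existence of such couplings characterizes absolute regularity, so the method does not reach strong mixing. The central limit theorem does not help either, since \eqref{eq:blackwell} concerns windows of fixed length and no variance is assumed. We know of no earlier proof of \eqref{eq:blackwell} under strong mixing alone, whatever the rate.

We settle this problem. If $\XX$ is strongly mixing, $\mu$ is finite and $U$ is locally finite, then \eqref{eq:blackwell} holds if and only if
\begin{equation}\label{eq:nonarith}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\E e^{i\lambda S_n}=0\qquad\text{for every }\lambda\ne0.
\end{equation}
In the i.i.d.\ case, \eqref{eq:nonarith} is exactly Blackwell's condition. When it fails, $U$ approaches an explicit periodic measure. When $\mu=\infty$, the limit is zero. We need only ergodicity and a single mixing coefficient below the trivial bound $1/4$, and this hypothesis cannot be removed. The increments may also be functionals of a mixing process that are not mixing themselves.

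The proof uses no coupling. We first show that any obstruction to \eqref{eq:blackwell} is a random function of the level which can be recovered, up to a translation, both from the past and from the future of the process. We then show that strong mixing forces this function to be a random translate of a deterministic periodic function.

Section~\ref{sec:model} introduces and discusses the assumptions. In Section~\ref{sec:flow} we build the flow on which the argument takes place. The theorems are given in Section~\ref{sec:results}, illustrated in Section~\ref{sec:examples} and proved in Section~\ref{sec:proofs}. Two lemmas are established in the appendix.

\section{Model}\label{sec:model}

Let $\xi=(\xi_i)_{i\in\Z}$ be a stationary process with values in a Polish space, defined on its canonical space $(\Omega,\P)$, and let $T$ be the shift. We write $\cF_k^l$ for the completed $\sigma$-field generated by $(\xi_i)_{k\le i\le l}$. The increments are $X_i=X\circ T^i$, where $X$ is a real random variable. The main case is $\xi=\XX$ and $X=\xi_0$. The walk is defined for all $n\in\Z$ by $S_0=0$ and $S_{n+1}=S_n+X_n$, so that $S_k\circ T^n=S_{n+k}-S_n$. The positive and negative parts of $x$ are denoted by $x_+$ and $x_-$.

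\subsection{Assumptions}

The strong mixing coefficients of $\xi$ are
\[
\alpha_r=\sup_{A\in\cF_{-\infty}^0,\ B\in\cF_r^{\infty}}|\P(A\cap B)-\P(A)\P(B)|,\qquad r\ge1.
\]

\begin{assumption}\label{ass:mix}
The process $\xi$ is ergodic, and $\alpha_r<1/4$ for at least one $r$.
\end{assumption}

\begin{assumption}\label{ass:drift}
We have $\E X_-<\infty$ and $\mu=\E X\in(0,\infty]$.
\end{assumption}

A variable of the form $X'=X+w\circ T-w$, with $w$ finite and measurable, is said to be cohomologous to $X$. If $\E X'_-<\infty$, then $\E X'=\mu$. This follows from the ergodic theorem, because $(w\circ T^n-w)/n$ tends to $0$ in probability.

\begin{assumption}\label{ass:coh}
There exist $w^\rf$ and $w^\rp$ such that $X^\rf=X+w^\rf\circ T-w^\rf$ is $\cF_0^\infty$-measurable and $X^\rp=X+w^\rp\circ T-w^\rp$ is $\cF_{-\infty}^0$-measurable. Both $X^\rf$ and $X^\rp$ have an integrable negative part.
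\end{assumption}

\begin{assumption}\label{ass:finite}
There exists $\varepsilon>0$ such that $U([-\varepsilon,\varepsilon])<\infty$.
\end{assumption}

The arithmetic of the walk is described by the set $\Gamma$ of all $\lambda\in\R$ for which there exists $g_\lambda:\Omega\to\mathbb C$ such that
\begin{equation}\label{eq:gamma}
|g_\lambda|=1\qquad\text{and}\qquad g_\lambda\circ T=e^{i\lambda X}g_\lambda\quad\text{a.s.}
\end{equation}
It is a subgroup of $\R$. By ergodicity, the fixed vectors of the unitary operator $h\mapsto e^{i\lambda X}\,h\circ T$ are the multiples of $1/g_\lambda$ if $\lambda\in\Gamma$, and are zero otherwise. Von Neumann's ergodic theorem therefore gives
\begin{equation}\label{eq:c}
c(\lambda):=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\E e^{i\lambda S_n}=
\begin{cases}|\E g_\lambda|^2&\text{if }\lambda\in\Gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Comments}

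\paragraph{On Assumption~\ref{ass:mix}.}
Every process satisfies $\alpha_r\le1/4$, so no weaker requirement can be placed on these coefficients. The assumption holds for all strongly mixing processes, that is, whenever $\alpha_r\to0$. Many of them are not absolutely regular. For instance, a Gaussian sequence with a positive continuous spectral density is strongly mixing, but it is absolutely regular only if the logarithm of this density belongs to the Sobolev space $H^{1/2}$ (see \cite{IR}).

\paragraph{On Assumption~\ref{ass:coh}.}
If $X$ is a function of $\xi_0$, one takes $w^\rf=w^\rp=0$. More generally, suppose that $X$ is near-epoch dependent in the following sense:
\[
\sum_{k\ge0}\delta_k<\infty,\qquad\text{where }\ \delta_k=\inf\{\E|X-Y|:\ Y\text{ is }\cF_{-k}^k\text{-measurable}\}.
\]
Then the assumption follows from a device of Sinai \cite{Sin}. Choose an $\cF_0^0$-measurable $Y_0$ with $\E|X-Y_0|<\infty$. For $j\ge1$, choose an $\cF_{-2^j}^{2^j}$-measurable $Y_j$ with $\E|X-Y_j|\le\delta_{2^j}+4^{-j}$, and put $\Delta_j=Y_j-Y_{j-1}$. Since $(\delta_k)$ is nonincreasing, $\sum_j2^j\E|\Delta_j|<\infty$. The integrable variables
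\[
w^\rf=\sum_{j\ge1}\sum_{i=0}^{2^j-1}\Delta_j\circ T^i,\qquad
w^\rp=-\sum_{j\ge1}\sum_{i=1}^{2^j}\Delta_j\circ T^{-i}
\]
give $X^\rf=Y_0+\sum_j\Delta_j\circ T^{2^j}$ and $X^\rp=Y_0+\sum_j\Delta_j\circ T^{-2^j}$, as required.

\emph{Example.} This covers $X=H(\sum_ja_j\xi_{-j})$ with $H$ Lipschitz, $\xi_0$ integrable and $\sum_j|ja_j|<\infty$. Such increments need not be strongly mixing, even if $\xi$ is i.i.d.\ \cite{And}.

\paragraph{On Assumption~\ref{ass:finite}.}
We shall see that it is equivalent to the local finiteness of $U$. It is obvious if $X$ is bounded below by a positive constant. It also holds if $X$ is a function of $\xi_0$ that is bounded below and $\sum_r\alpha_r<\infty$. To see this, truncate $X$ from above and use that, for bounded variables with summable coefficients, $\sum_n\P(|S_n-\E S_n|>\eta n)<\infty$ for all $\eta>0$ (a consequence of \cite[Theorem~6.2]{Rio}). It does not follow from the other assumptions, because a mixing sequence may contain runs of zeros whose length has infinite variance. Only Theorem~\ref{thm:renewal} and its corollary use it.

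\section{The renewal flow}\label{sec:flow}

We now express $U$ as a correlation function of a unitary group. The construction is standard: it is the flow associated with a cocycle \cite{Mac}, or equivalently the Palm correspondence for a transient walk \cite{Ber}. When $X>0$, it is the special flow over $T$ with roof $X$.

\subsection{Invariant functions}

Let $m$ be the product of $\P$ and Lebesgue measure on $\Omega\times\R$. It is preserved by the map $\hat T(\omega,y)=(T\omega,y-X(\omega))$, whose iterates are $\hat T^n(\omega,y)=(T^n\omega,y-S_n)$. A function $F$ is called invariant if $F\circ\hat T=F$ almost everywhere. For a function $f$, we put $\tilde f=\sum_{n\in\Z}f\circ\hat T^n$.

By the ergodic theorem, $S_n\to\pm\infty$ almost surely as $n\to\pm\infty$. Hence
\[
N(\omega,y)=\min\{n\in\Z:S_n>y\}\qquad\text{and}\qquad N'(\omega,y)=\max\{n\in\Z:S_n\le y\}
\]
are finite. Both decrease by one under $\hat T$. Each of the sets
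\[
D=\{N=0\}=\Big\{\sup_{n<0}S_n\le y<0\Big\},\qquad D'=\{N'=0\}=\Big\{0\le y<\inf_{n>0}S_n\Big\}
\]
is therefore a fundamental domain: it meets almost every orbit of $\hat T$ exactly once. Summing over the sets $\hat T^nD$ we obtain, for $F$ invariant,
\begin{equation}\label{eq:unfold}
\int_D\tilde f\,F\D m=\int fF\D m,
\end{equation}
provided that $f$ and $F$ are nonnegative or $fF$ is integrable. Taking for $f$ the indicator of another fundamental domain, we see that $\int_DF\D m$ does not depend on the choice of this domain.

Put $\ell=(-\sup_{n<0}S_n)_+$ and $M=\sup_{n\le0}S_n$. Then $\ell\circ T=(X-M)_+$ and $M\circ T=(M-X)_+$, so that $\ell\circ T=X+M\circ T-M$ is cohomologous to $X$. It follows that
\begin{equation}\label{eq:mass}
m(D)=\E\ell=\mu.
\end{equation}

\subsection{Translations}

Let $\cH$ be the separable Hilbert space of complex invariant functions such that $\|F\|^2=\int_D|F|^2\D m<\infty$. A translate of $D$ in the variable $y$ is again a fundamental domain. Thus
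\[
\tau_tF(\omega,y)=F(\omega,y+t),\qquad t\in\R,
\]
defines a group of unitary operators of $\cH$. We consider four closed subspaces.
\begin{itemize}
\item $\cH_0$ consists of the $F$ such that $\tau_tF\to0$ weakly as $|t|\to\infty$.
\item If $\mu<\infty$, $\cE$ is the closed span of the functions $e_\lambda(\omega,y)=e^{i\lambda y}g_\lambda(\omega)$, $\lambda\in\Gamma$. They are invariant by \eqref{eq:gamma}, and $\tau_te_\lambda=e^{i\lambda t}e_\lambda$. If $\mu=\infty$, we set $\cE=\{0\}$.
\item $\cK^\rf$ consists of the $F$ such that $F(\omega,y+w^\rf(\omega))$ is $\cF_0^\infty\otimes\mathcal B(\R)$-measurable.
\item $\cK^\rp$ consists of the $F$ such that $F(\omega,y+w^\rp(\omega))$ is $\cF_{-\infty}^0\otimes\mathcal B(\R)$-measurable.
\end{itemize}
Here and below, measurability is understood up to null sets.

\begin{remark}
For a test function $u$ of the level, $\langle\tau_t\tilde u,\tilde u\rangle$ is a smoothed version of the renewal measure near $t$. The components of $\tilde u$ in $\cH_0$ and $\cE$ contribute a vanishing term and an almost periodic term. What must be excluded is a third component, with neither behavior. We show that it would lie in $\cK^\rf\cap\cK^\rp$, and then that this intersection is reduced to $\cE$.
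\end{remark}

\section{Results}\label{sec:results}

Theorem~\ref{thm:structure} describes the flow. Theorems~\ref{thm:renewal} and~\ref{thm:overshoot} draw the consequences for the renewal measure and for the overshoot.

\begin{theorem}\label{thm:structure}
Under Assumptions~\ref{ass:mix}, \ref{ass:drift} and~\ref{ass:coh}, $\cH$ is the orthogonal sum of $\cE$ and $\cH_0$. Moreover, if $\mu<\infty$, the group $\Gamma$ is discrete.
\end{theorem}

When $\mu<\infty$, we can thus define the \emph{span} $d$ of the walk. We set $d=0$ if $\Gamma=\{0\}$. Otherwise $\Gamma=(2\pi/d)\Z$ with $d>0$, and we write $g_{2\pi/d}=e^{2\pi i\theta/d}$ with $\theta:\Omega\to[0,d)$. In that case $S_n\equiv\theta\circ T^n-\theta$ modulo $d$.

For two events $A$ and $B$, consider the measure
\[
U_{A,B}(\cdot)=\sum_{n\ge0}\P\big(B\cap T^{-n}A\cap\{S_n\in\cdot\}\big).
\]
Define $V_{A,B}=0$ if $\mu=\infty$, and $V_{A,B}(\mathrm dx)=\mu^{-1}\P(A)\P(B)\D x$ if $\mu<\infty$ and $d=0$. In the remaining case, let
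\[
V_{A,B}(\cdot)=\frac d\mu\sum_{k\in\Z}(\P\otimes\P)\big\{(\omega,\omega')\in B\times A:\ kd+\theta(\omega')-\theta(\omega)\in\cdot\big\}.
\]

\begin{theorem}\label{thm:renewal}
Under Assumptions~\ref{ass:mix} to~\ref{ass:finite}, we have $\sup_tU(t+[-1,1])<\infty$, and $U(t+[-1,1])\to0$ as $t\to-\infty$. For all events $A$, $B$ and every continuous $h$ with compact support,
\begin{equation}\label{eq:renewal}
\lim_{t\to+\infty}\left(\int h(x-t)\,U_{A,B}(\mathrm dx)-\int h(x-t)\,V_{A,B}(\mathrm dx)\right)=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:blackwell}
Suppose that Assumptions~\ref{ass:mix} to~\ref{ass:finite} hold. If $\mu=\infty$, then $U(t+I)\to0$ for every bounded interval $I$. If $\mu<\infty$, then \eqref{eq:blackwell} is equivalent to \eqref{eq:nonarith}.
\end{corollary}

The cases $\mu=\infty$ and $d=0$ are immediate from \eqref{eq:c} and \eqref{eq:renewal}. If $d>0$, the measure $V=V_{\Omega,\Omega}$ is $d$-periodic, so \eqref{eq:blackwell} holds if and only if $V(\mathrm dx)=\mu^{-1}\D x$. The corollary follows, since the Fourier coefficients of $V$ are
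\[
\frac1d\int_{[0,d)}e^{-i\lambda x}\,V(\mathrm dx)=\frac{|\E e^{i\lambda\theta}|^2}{\mu}=\frac{c(\lambda)}{\mu},\qquad\lambda\in\Gamma.
\]

\begin{theorem}\label{thm:overshoot}
Suppose that Assumptions~\ref{ass:mix}, \ref{ass:drift} and~\ref{ass:coh} hold, that $\mu<\infty$ and that $d=0$. Let $(L_n)_{n\ge0}$ be real random variables such that $L_n-S_n$ converges almost surely to a finite limit, and let $\nu_t=\min\{n\ge0:L_n>t\}$. Then, for every probability $\Q\ll\P$, every event $A$ and every $a\ge0$,
\[
\lim_{t\to+\infty}\Q\big(L_{\nu_t}-t>a,\ T^{\nu_t}\omega\in A\big)=\frac1\mu\,\E\big[\1_A(\ell-a)_+\big].
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Since $U$ is uniformly bounded on intervals of unit length, \eqref{eq:blackwell} extends in the usual way to directly Riemann integrable functions. This is the key renewal theorem.
\item Condition \eqref{eq:nonarith} is weaker than $d=0$. If the $\xi_i$ are i.i.d.\ and uniform on $[0,1]$ and $X=1+\xi_1-\xi_0$, then $d=1$ and yet \eqref{eq:blackwell} holds.
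\item If $X$ takes positive integer values and $\mu<\infty$, then Assumption~\ref{ass:finite} is automatic and $2\pi\in\Gamma$. The same computation of Fourier coefficients shows that $U(\{t\})\to1/\mu$ along the integers if and only if $c(\lambda)=0$ for all $\lambda\notin2\pi\Z$. This extends the theorem of Erd\H os, Feller and Pollard.
\item Our method gives neither a rate nor convergence in total variation. Coupling can provide these under stronger hypotheses.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

\paragraph{Products of random matrices.}
Suppose that Assumption~\ref{ass:mix} holds. Let $G_i=G(\xi_i)$ be invertible real matrices such that $\log\|G_0\|$ and $\log\|G_0^{-1}\|$ are integrable, and put $M_n=G_{n-1}\cdots G_0$. Assume that the two largest Lyapunov exponents, counted with multiplicity, satisfy $\gamma_1>\max(\gamma_2,0)$.

Oseledets' theorem \cite{Ose} provides a random line $\R v$ and a random hyperplane $(v^*)^\perp$, with $|v|=|v^*|=1$. They are complementary, and $G_0$ maps them to their images under the shift. The product $M_n$ grows at rate $\gamma_1$ on the line and at rate at most $\gamma_2$ on the hyperplane. The line is determined by the backward products and the hyperplane by the forward ones, so they are measurable with respect to $\cF_{-\infty}^{-1}$ and $\cF_0^\infty$ respectively. Set
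\[
X=\log|G_0v|,\qquad X^\rf=\log|G_0^\top(v^*\circ T)|,\qquad w^\rf=\log|\langle v,v^*\rangle|.
\]
Computing $|\langle G_0v,v^*\circ T\rangle|$ in two ways gives $X^\rf=X+w^\rf\circ T-w^\rf$. Hence Assumptions~\ref{ass:drift} and~\ref{ass:coh} hold with $w^\rp=0$ and $\mu=\gamma_1$.

The projection on the line along the hyperplane has norm $e^{-w^\rf}$, so $\log\|M_n\|-S_n\to-w^\rf$ almost surely. If $X$ has span $0$, Theorem~\ref{thm:overshoot} shows that the overshoot of $\log\|M_n\|$ over a high level converges in law. The limit has density $\P(\ell>x)/\gamma_1$ on $(0,\infty)$. For i.i.d.\ matrices, results of this kind go back to Kesten \cite{Kes}.

\paragraph{A counterexample.}
The bound on $\alpha_r$ cannot be replaced by triviality of the tail $\sigma$-fields. The construction is a Cox process, and we do not claim that it is new.

\begin{proposition}
There exists a stationary sequence of positive variables with an exponential moment and trivial past and future tail $\sigma$-fields, for which $U$ is locally finite and \eqref{eq:nonarith} holds, but \eqref{eq:blackwell} fails.
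\end{proposition}

\begin{proof}
Let $(R_s)$ be a flow on a standard probability space $(\cY,\pi)$ that is weakly mixing but not mixing. There is a set $C$ with the following property: if $\Lambda=1+\1_C$ and $b=\int\Lambda\D\pi$, then $\kappa(s)=\int\Lambda\cdot\Lambda\circ R_s\D\pi$ does not tend to $b^2$. The function $\kappa$ is uniformly continuous and tends to $b^2$ in Ces\`aro mean.

Define $\sigma(u,z)$ by $\int_0^{\sigma(u,z)}\Lambda(R_sz)\D s=u$. The time change $R'_uz=R_{\sigma(u,z)}z$ is an ergodic flow that preserves $\pi'=\Lambda\pi/b$. Let $Z_0$ have law $\pi'$, and let $(\eta_i)_{i\in\Z}$ be i.i.d.\ standard exponential variables independent of $Z_0$. Put $Z_{i+1}=R'_{\eta_i}Z_i$ and $X_i=\sigma(\eta_i,Z_i)\in(0,\eta_i]$. The sequence $(Z_i,\eta_i)$ is a stationary Markov chain. In the spectral representation of $R'$, the transition operator of $(Z_i)$ is the multiplication by $(1-i\lambda)^{-1}$. Its powers and those of its adjoint thus converge strongly to the projection on the constants, and both tail $\sigma$-fields are trivial.

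Given $Z_0$, the points $S_1<S_2<\cdots$ form a Poisson process with intensity $\Lambda(R_sZ_0)$. Hence $U$ has density $\kappa/b$ on $(0,\infty)$. If \eqref{eq:blackwell} held, $\kappa$ would converge by uniform continuity, necessarily to $b^2$. So \eqref{eq:blackwell} fails. Finally,
\[
\sum_{n=1}^N\E e^{i\lambda S_n}=\E\int_0^{S_N}e^{i\lambda s}\Lambda(R_sZ_0)\D s.
\]
For $\lambda\ne0$, the integral is almost surely $o(N)$ by weak mixing and the pointwise ergodic theorem. Its modulus is at most $\eta_0+\dots+\eta_{N-1}$, so uniform integrability gives \eqref{eq:nonarith}.
\end{proof}

By Corollary~\ref{cor:blackwell}, all the mixing coefficients of this sequence are equal to $1/4$.

\section{Proofs}\label{sec:proofs}

\subsection{Basic notation}

A function of $y$ alone, or of $\omega$ alone, is also viewed as a function on $\Omega\times\R$. Suppose that $a>0$ and that $\vartheta:\Omega\to\R$ satisfies $\vartheta\circ T\equiv\vartheta+X$ modulo $a$. For an $a$-periodic function $\psi$, we put
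\[
\psi^\vartheta(\omega,y)=\psi(y+\vartheta(\omega)).
\]
This function is invariant. The integral of $|\psi^\vartheta|^2$ over $D$ is unchanged by translations of $y$. Averaging over a period and using \eqref{eq:mass}, we get
\begin{equation}\label{eq:periodic}
\int_D|\psi^\vartheta|^2\D m=\frac\mu a\int_0^a|\psi(z)|^2\D z .
\end{equation}

\subsection{Auxiliary results}

The first lemma does not use the mixing coefficients. It adapts to our setting the classical argument by which a $K$-system is mixing (see \cite{RS}, and \cite{Gur,Bln} for special flows).

\begin{lemma}\label{lem:tails}
If $\xi$ is ergodic and Assumptions~\ref{ass:drift} and~\ref{ass:coh} hold, then $(\cK^\rf)^\perp\subset\cH_0$ and $(\cK^\rp)^\perp\subset\cH_0$.
\end{lemma}

The second lemma is the only place where strong mixing enters. It is a quantitative form of the fact that a properly ergodic flow has almost invariant sets \cite{Sch,JS}. We construct these sets with Gaussian signs, in the manner of Connes and Weiss \cite{CW}.

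\begin{lemma}\label{lem:orbit}
Let $(R_s)_{s\in\R}$ be a jointly continuous flow on a Polish space $\cY$. Let $Z_1$ and $Z_2$ be $\cY$-valued random variables such that $Z_2=R_\zeta Z_1$ for some real random variable $\zeta$. Put
\[
\alpha=\sup_{A,B}|\P(Z_1\in A,Z_2\in B)-\P(Z_1\in A)\P(Z_2\in B)|.
\]
Then there exists an orbit $O$ such that $\P(Z_1\in O)\ge1-4\alpha$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:structure}}

\noindent\textbf{Step 1.}
Let $\cK=\cK^\rf\cap\cK^\rp$. The space $\cK^\perp$ is the closure of $(\cK^\rf)^\perp+(\cK^\rp)^\perp$, so Lemma~\ref{lem:tails} gives $\cK^\perp\subset\cH_0$. If $\mu<\infty$ and $F\in\cH_0$, then $|\langle F,e_\lambda\rangle|=|\langle\tau_tF,e_\lambda\rangle|\to0$. In all cases we thus have
\begin{equation}\label{eq:inclusions}
\cE\subset\cH_0^\perp\subset\cK .
\end{equation}
To obtain the decomposition, it remains to prove that $\cK\subset\cE$. If $F\in\cK$, then $F\1_{\{|F|\le n\}}$ belongs to $\cK$ and converges to $F$. It is therefore enough to treat a function $F\in\cK$ with $|F|\le1$.

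\medskip\noindent\textbf{Step 2.}
Let $\cY$ be the unit ball of $L^\infty(\R)$, with the distance $\int|\varphi(y)-\varphi'(y)|e^{-|y|}\D y$. This is a Polish space, on which the translations $R_s\varphi=\varphi(\cdot+s)$ form a jointly continuous flow. By Fubini's theorem, $Z(\omega)=F(\omega,\cdot)$ is a $\cY$-valued random variable. The invariance of $F$ reads
\begin{equation}\label{eq:equivariance}
Z\circ T=R_XZ\quad\text{a.s.}
\end{equation}
Since $F\in\cK^\rp$, the variable $Z_1=R_{w^\rp}Z$ is $\cF_{-\infty}^0$-measurable. Since $F\in\cK^\rf$, the variable $Z_2=(R_{w^\rf}Z)\circ T^r$ is $\cF_r^\infty$-measurable. By \eqref{eq:equivariance},
\[
Z_2=R_\zeta Z_1\qquad\text{with}\qquad\zeta=w^\rf\circ T^r+S_r-w^\rp.
\]
Choose $r$ such that $\alpha_r<1/4$. Lemma~\ref{lem:orbit} provides an orbit $O=\{R_s\varphi:s\in\R\}$ with $\P(Z\in O)=\P(Z_1\in O)>0$. The event $\{Z\in O\}$ is $T$-invariant by \eqref{eq:equivariance}, so it has probability one.

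\medskip\noindent\textbf{Step 3.}
The periods of $\varphi$ form a closed subgroup $J$ of $\R$. The map $s\mapsto R_s\varphi$ is a continuous bijection from the $\sigma$-compact space $\R/J$ onto $O$, so its inverse is Borel. Hence $Z=R_\vartheta\varphi$ for some real random variable $\vartheta$, and \eqref{eq:equivariance} gives $\vartheta\circ T\equiv\vartheta+X$ modulo $J$. There are three cases.

If $J=\{0\}$, then $S_n=\vartheta\circ T^n-\vartheta$ is tight. This contradicts $S_n\to\infty$.

If $J=\R$, then $F$ is constant. It is a multiple of $e_0$ when $\mu<\infty$, and it is zero when $\mu=\infty$.

If $J=a\Z$ with $a>0$, then $F=\varphi^\vartheta$ with $\varphi\ne0$, and \eqref{eq:periodic} forces $\mu<\infty$. For $\lambda\in(2\pi/a)\Z$, the function $e^{i\lambda\vartheta}$ satisfies \eqref{eq:gamma}, so $e^{i\lambda(y+\vartheta)}$ belongs to $\cE$. By \eqref{eq:periodic}, the Fourier series of $\varphi$ yields a series of such functions that converges to $F$ in $\cH$.

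We have proved that $\cK\subset\cE$, and \eqref{eq:inclusions} gives $\cE=\cH_0^\perp=\cK$. We have also shown that every bounded $F\in\cK$ satisfies $\tau_aF=F$ for some $a>0$.

\medskip\noindent\textbf{Step 4.}
Suppose that $\mu<\infty$. The functions $e_\lambda$ are pairwise orthogonal and $\cH$ is separable, so $\Gamma$ is countable. Choose positive summable weights $(b_\lambda)$. The function $F=\sum_{\lambda\in\Gamma}b_\lambda e_\lambda$ is bounded and belongs to $\cK$. By Step~3, $\tau_aF=F$ for some $a>0$. This means that $e^{i\lambda a}=1$ for all $\lambda\in\Gamma$, that is, $\Gamma\subset(2\pi/a)\Z$. \qed

\subsection{Proof of Theorem~\ref{thm:renewal}}

\noindent\textbf{Step 1.}
Let $u=\1_{[0,\varepsilon]}$. The variables $S_{-n}$ and $-S_n$ have the same law, so \eqref{eq:unfold} gives
\[
\|\tilde u\|^2=\sum_{n\in\Z}\E\int u(y)u(y-S_n)\D y\le2\varepsilon\,U([-\varepsilon,\varepsilon])<\infty .
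\]
A bounded function $f(\omega,y)$ that vanishes for large $|y|$ is dominated by a finite combination of translates of $u$. Hence $\tilde f\in\cH$ for every such $f$.

Now let $u$ and $v$ be bounded real functions of $y$ with compact support, and put
\begin{equation}\label{eq:h}
f=\1_Bu,\qquad g=\1_Av,\qquad h(x)=\int u(y)v(y-x)\D y .
\end{equation}
Using \eqref{eq:unfold} again, we obtain
\begin{equation}\label{eq:correlation}
\langle\tau_t\tilde g,\tilde f\rangle=\sum_{n\in\Z}\E\big[\1_B\,(\1_A\circ T^n)\,h(S_n-t)\big].
\end{equation}
The choice $A=B=\Omega$ and $u=v=\1_{[-1,1]}$ shows that $U(t+[-1,1])\le\|\tilde u\|^2$ for all $t$.

\medskip\noindent\textbf{Step 2.}
We check that negative indices are negligible in \eqref{eq:correlation} as $t\to+\infty$. We may assume that $|u|$ and $|v|$ are bounded by $u_0=\1_{[-b,b]}$. For $n<0$, the variable $h(S_n-t)$ vanishes outside the event $B_t=\{\sup_{k<0}S_k\ge t-2b\}$. Put $f_t=\1_{B_t}u_0$. The contribution of these indices is at most
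\[
\langle\tau_t\tilde u_0,\tilde f_t\rangle\le\|\tilde u_0\|\,\|\tilde f_t\|\le\|\tilde u_0\|\left(\int\1_{B_t}\,u_0\,\tilde u_0\D m\right)^{1/2}.
\]
This tends to $0$, because $\P(B_t)\to0$ and $u_0\tilde u_0$ is integrable. Therefore
\begin{equation}\label{eq:onesided}
\int h(x-t)\,U_{A,B}(\mathrm dx)=\langle\tau_t\tilde g,\tilde f\rangle+o(1),\qquad t\to+\infty.
\end{equation}
The same argument, with the event $\{\inf_{k\ge0}S_k\le t+2b\}$, shows that the indices $n\ge0$ are negligible as $t\to-\infty$. Thus $U(t+[-1,1])\to0$ in that limit.

\medskip\noindent\textbf{Step 3.}
Let $\Pi$ be the orthogonal projection on $\cE$. By Theorem~\ref{thm:structure}, $\tilde g-\Pi\tilde g\in\cH_0$, so we may replace $\tilde g$ by $\Pi\tilde g$ in \eqref{eq:onesided}. We claim that
\begin{equation}\label{eq:projection}
\langle\tau_t\Pi\tilde g,\tilde f\rangle=\int h(x-t)\,V_{A,B}(\mathrm dx).
\end{equation}
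If $\mu=\infty$, both sides vanish. If $\mu<\infty$ and $d=0$, then $\Pi\tilde g$ is the constant $\mu^{-1}\P(A)\int v$, and \eqref{eq:projection} follows from $\int h=\int u\int v$.

Suppose that $d>0$. By \eqref{eq:periodic}, $\cE$ is the set of functions $\psi^\theta$ with $\psi\in L^2(\R/d\Z)$. For such a function, \eqref{eq:unfold} gives
\[
\langle\tilde g,\psi^\theta\rangle=\E\Big[\1_A\int v(y)\overline{\psi(y+\theta)}\D y\Big]
=\int_0^d\sum_{k\in\Z}\E\big[\1_Av(z-kd-\theta)\big]\,\overline{\psi(z)}\D z .
\]
Comparing with \eqref{eq:periodic}, we find that $\Pi\tilde g=\psi_0^\theta$, where
\[
\psi_0(z)=\frac d\mu\sum_{k\in\Z}\E\big[\1_Av(z-kd-\theta)\big].
\]
The left-hand side of \eqref{eq:projection} is then $\E[\1_B\int u(y)\psi_0(y+t+\theta)\D y]$, which equals
\[
\frac d\mu\sum_{k\in\Z}\int_B\int_Ah\big(kd+\theta(\omega')-\theta(\omega)-t\big)\,\P(\mathrm d\omega')\,\P(\mathrm d\omega).
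\]
This proves the claim, and hence \eqref{eq:renewal} for the functions $h$ of the form \eqref{eq:h}.

\medskip\noindent\textbf{Step 4.}
A continuous function with compact support is a uniform limit of functions of the form \eqref{eq:h} supported in a fixed compact set: take $u$ equal to this function and let $v$ run through an approximate identity. The measures $U_{A,B}\le U$ and $V_{A,B}$ are uniformly bounded on intervals of unit length, so \eqref{eq:renewal} passes to the limit. \qed

\subsection{Proof of Theorem~\ref{thm:overshoot}}

\noindent\textbf{Step 1.}
Here $\cE$ is the space of constants. For $F$ bounded and invariant and $f\in L^1(m)$, we have
\begin{equation}\label{eq:mixing}
\lim_{t\to+\infty}\int f\,\tau_tF\D m=\frac1\mu\int f\D m\int_DF\D m .
\end{equation}
Indeed, if $f$ is bounded and supported in finitely many of the sets $\hat T^nD$, then $\tilde f\in\cH$, and \eqref{eq:mixing} follows from \eqref{eq:unfold} and Theorem~\ref{thm:structure}. Such functions are dense in $L^1(m)$.

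We apply this to the invariant functions
\[
F_a(\omega,y)=\1_{\{S_N-y>a\}}\1_A(T^N\omega),\qquad\text{where }N=N(\omega,y).
\]
Since $N=0$ on $D$, we have $\int_DF_a\D m=\E[\1_A(\ell-a)_+]$.

\medskip\noindent\textbf{Step 2.}
Let $W$ be the limit of $L_n-S_n$, let $I_t$ be the indicator of the event in the statement, and suppose that $0<3\delta<a$. We claim that, almost surely, for all large $t$ and all $s\in[\delta,2\delta]$,
\begin{equation}\label{eq:sandwich}
F_{a+3\delta}(\omega,t-W-s)\le I_t\le F_{a-3\delta}(\omega,t-W+s).
\end{equation}
Fix $\omega$, and choose $n_0$ such that $|L_n-S_n-W|\le\delta$ for $n\ge n_0$. Take $t$ so large that $L_n\le t$ for $0\le n<n_0$ and $S_n\le t-W-2\delta$ for all $n<n_0$.

Suppose that the left-hand side of \eqref{eq:sandwich} is $1$, and let $n=N(\omega,t-W-s)\ge n_0$. Then $L_k\le t-s+\delta\le t$ for $n_0\le k<n$, and $L_n>t-s+a+2\delta\ge t+a$. Thus $\nu_t=n$ and $I_t=1$.

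Suppose now that $I_t=1$, and let $n=\nu_t\ge n_0$. Then $S_k\le t-W+s$ for all $k<n$, and $S_n>t+a-W-\delta\ge(t-W+s)+(a-3\delta)$. Thus $N(\omega,t-W+s)=n$ and the right-hand side is $1$.

\medskip\noindent\textbf{Step 3.}
Average \eqref{eq:sandwich} over $s\in[\delta,2\delta]$ and integrate with respect to $\Q$. The two extreme terms take the form of the integral in \eqref{eq:mixing}, with
\[
f(\omega,y)=\frac1\delta\,\frac{\mathrm d\Q}{\mathrm d\P}(\omega)\,\1_{[\delta,2\delta]}\big(\mp(y+W(\omega))\big),\qquad\int f\D m=1 .
\]
All the limit points of $\int I_t\D\Q$ therefore lie between $\mu^{-1}\E[\1_A(\ell-a-3\delta)_+]$ and $\mu^{-1}\E[\1_A(\ell-a+3\delta)_+]$. Letting $\delta\to0$ proves the theorem for $a>0$.

In particular, $\Q(L_{\nu_t}-t\le a)$ converges to $1-\mu^{-1}\E(\ell-a)_+$, which tends to $0$ with $a$ by \eqref{eq:mass}. The case $a=0$ follows. \qed

\appendix

\section{Proof of Lemma~\ref{lem:tails}}

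\noindent\textbf{Reductions.}
The map $(\omega,y)\mapsto(\omega,y+w^\rf(\omega))$ preserves $m$, commutes with the translations, and conjugates the maps $\hat T$ associated with $X^\rf$ and with $X$. The variable $X^\rf$ satisfies Assumption~\ref{ass:drift}. To prove the first inclusion, we may thus assume that $X$ is $\cF_0^\infty$-measurable and that $w^\rf=0$.

The second inclusion reduces to the first. After the analogous conjugation by $w^\rp$, the change $y\mapsto-y$ turns $\hat T^{-1}$ into the map associated with the shift $T^{-1}$ and the variable $X^\rp\circ T^{-1}$. This variable is measurable with respect to the future of the reversed process. The group $(\tau_t)$ becomes $(\tau_{-t})$, which leaves $\cH_0$ unchanged.

\medskip\noindent\textbf{An increasing family of subspaces.}
Let $\mathcal G=\cF_0^\infty\otimes\mathcal B(\R)$ and
\[
\mathcal D_s=\{F\in\cH:\ F\1_{\{y>s\}}\text{ is }\mathcal G\text{-measurable}\},\qquad s\in\R.
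\]
A convergent sequence of $\cH$ has a subsequence that converges almost everywhere, so these subspaces are closed. They increase with $s$, their intersection is $\cK^\rf$, and $\tau_t\mathcal D_s=\mathcal D_{s-t}$.

Let us show that their union is dense. The set $D'$ belongs to $\mathcal G$, and $g\mapsto\tilde g$ is an isometry from $L^2(D')$ onto $\cH$. For an integer $k\ge1$ and $b>0$, consider the bounded $\cF_{-k}^\infty\otimes\mathcal B(\R)$-measurable functions $g$ that vanish outside
\[
D'\cap\{y\le b\}\cap\Big\{\min_{0\le j\le k}S_{-j}\ge-b\Big\}.
\]
This set belongs to $\cF_{-k}^\infty\otimes\mathcal B(\R)$. As $k$ and $b$ vary, these functions are dense in $L^2(D')$: truncate a given function, approximate it by martingale convergence, and then let $b\to\infty$ with $k$ fixed.

Take such a $g$, and suppose that $y>2b$ and $g\circ\hat T^n(\omega,y)\ne0$. Then $n=N'(\omega,y)\ge0$ and $y-S_n\le b$. Hence $S_{-n}\circ T^n=-S_n<-b$, which forces $n>k$. On $\{y>2b\}$ we therefore have
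\[
\tilde g(\omega,y)=\sum_{n>k}g(T^n\omega,y-S_n).
\]
Each term is $\mathcal G$-measurable, so $\tilde g\in\mathcal D_{2b}$.

\medskip\noindent\textbf{Conclusion.}
Let $F\perp\cK^\rf$, and let $\Pi_s$ be the orthogonal projection on $\mathcal D_s$. Then $\Pi_sF\to0$ as $s\to-\infty$. For $G\in\mathcal D_s$,
\[
|\langle\tau_tG,F\rangle|\le\|G\|\,\|\Pi_{s-t}F\|\longrightarrow0,\qquad t\to+\infty .
\]
By density, the convergence holds for every $G\in\cH$, and in particular for $G=F$. Taking complex conjugates, we see that $\langle\tau_tF,F\rangle\to0$ as $|t|\to\infty$. Thus $\langle\tau_tF,G\rangle\to0$ for $G$ in the closed span of the vectors $\tau_sF$. For $G$ orthogonal to this span, the product is zero. Hence $F\in\cH_0$. \qed

\section{Proof of Lemma~\ref{lem:orbit}}

Write $z\sim z'$ if $z$ and $z'$ lie on the same orbit. This relation is a countable union of closed subsets of $\cY\times\cY$. Let $Z_2'$ have the law of $Z_2$ and be independent of $Z_1$. By Fubini's theorem, it is enough to prove that
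\begin{equation}\label{eq:goal}
\P(Z_1\sim Z_2')\ge1-4\alpha .
\end{equation}

\noindent\textbf{Embedding in a sphere.}
Fix $b>0$, and let $\pi_z$ be the image of the uniform law on $[0,b]$ under $s\mapsto R_sz$. Let $(\mathcal P_j)$ be a refining sequence of finite Borel partitions that generates the Borel $\sigma$-field of $\cY$. Define the unit vectors $v_j(z)=(\sqrt{\pi_z(C)})_{C\in\mathcal P_j}$, which are Borel functions of $z$, and put
\[
\rho_j(z,z')=\langle v_j(z),v_j(z')\rangle\in[0,1].
\]
The total variation distance between $\pi_z$ and $\pi_{R_sz}$ is at most $|s|/b$. Since $\sqrt{pq}\ge\min(p,q)$, we obtain
\begin{equation}\label{eq:same}
\rho_j(z,R_sz)\ge(1-|s|/b)_+ .
\end{equation}
If $z\not\sim z'$, then $\pi_z$ and $\pi_{z'}$ are carried by disjoint compact sets. Given $\eta>0$, for all large $j$ there is a union $B$ of atoms of $\mathcal P_j$ such that $\pi_z(B^c)\le\eta$ and $\pi_{z'}(B)\le\eta$. The Cauchy--Schwarz inequality on $B$ and on $B^c$ gives $\rho_j(z,z')\le2\sqrt\eta$. Thus
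\begin{equation}\label{eq:different}
\lim_{j\to\infty}\rho_j(z,z')=0\qquad\text{whenever }z\not\sim z'.
\end{equation}

\noindent\textbf{Gaussian signs.}
For $\gamma\in\R^{\mathcal P_j}$, let $\epsilon_\gamma(z)$ be $1$ if $\langle\gamma,v_j(z)\rangle>0$ and $-1$ otherwise. By the definition of $\alpha$,
\[
\E\big[\epsilon_\gamma(Z_1)\epsilon_\gamma(Z_2)\big]-\E\big[\epsilon_\gamma(Z_1)\epsilon_\gamma(Z_2')\big]\le4\alpha .
\]
When $\gamma$ is standard Gaussian, the mean of $\epsilon_\gamma(z)\epsilon_\gamma(z')$ is $\chi(\rho_j(z,z'))$, where $\chi=\frac2\pi\arcsin$ (Sheppard's formula). Integrating the last inequality in $\gamma$ and using \eqref{eq:same}, we get
\[
\E\chi\big((1-|\zeta|/b)_+\big)\le4\alpha+\E\chi\big(\rho_j(Z_1,Z_2')\big).
\]
By \eqref{eq:different} and dominated convergence, the upper limit in $j$ of the last expectation is at most $\P(Z_1\sim Z_2')$. Finally, the left-hand side tends to $1$ as $b\to\infty$. This proves \eqref{eq:goal}. \qed

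\begin{thebibliography}{99}\small
\bibitem{Als} G. Alsmeyer. On the Markov renewal theorem. \emph{Stochastic Process. Appl.} 50 (1994), 37--56.
\bibitem{And} D. W. K. Andrews. Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.} 21 (1984), 930--934.
\bibitem{Ber} H. C. P. Berbee. \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam, 1979.
\bibitem{Bla48} D. Blackwell. A renewal theorem. \emph{Duke Math. J.} 15 (1948), 145--150.
\bibitem{Bla53} D. Blackwell. Extension of a renewal theorem. \emph{Pacific J. Math.} 3 (1953), 315--320.
\bibitem{Bln} F. Blanchard. $K$-flots et th\'eor\`eme de renouvellement. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 345--358.
\bibitem{CW} A. Connes and B. Weiss. Property T and asymptotically invariant sequences. \emph{Israel J. Math.} 37 (1980), 209--210.
\bibitem{DM} D. J. Daley and M. Miyazawa. A martingale view of Blackwell's renewal theorem and its extensions to a general counting process. arXiv:1712.06278.
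\bibitem{Del} M. Delasnerie. Flot m\'elangeant et mesures de Palm. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 357--369.
\bibitem{EFP} P. Erd\H os, W. Feller and H. Pollard. A property of power series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.
\bibitem{GH} Y. Guivarc'h and J. Hardy. Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 73--98.
\bibitem{Gur} B. M. Gurevich. Certain conditions for the existence of $K$-decompositions for special flows. \emph{Trudy Moskov. Mat. Obshch.} 17 (1967), 89--116.
\bibitem{IR} I. A. Ibragimov and Yu. A. Rozanov. \emph{Gaussian Random Processes}. Springer, 1978.
\bibitem{Jan} S. Janson. Renewal theory for $m$-dependent variables. \emph{Ann. Probab.} 11 (1983), 558--568.
\bibitem{JS} V. F. R. Jones and K. Schmidt. Asymptotically invariant sequences and approximate finiteness. \emph{Amer. J. Math.} 109 (1987), 91--114.
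\bibitem{Kes} H. Kesten. Renewal theory for functionals of a Markov chain with general state space. \emph{Ann. Probab.} 2 (1974), 355--386.
\bibitem{Kom} S. Kombrink. Renewal theorems for a class of processes with dependent interarrival times and applications in geometry. arXiv:1512.08351.
\bibitem{Lal86} S. P. Lalley. Renewal theorem for a class of stationary sequences. \emph{Probab. Theory Related Fields} 72 (1986), 195--213.
\bibitem{Lal89} S. P. Lalley. Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. \emph{Acta Math.} 163 (1989), 1--55.
\bibitem{Mac} G. W. Mackey. Ergodic theory and virtual groups. \emph{Math. Ann.} 166 (1966), 187--207.
\bibitem{Mor} T. Mori. Stationary random measures and renewal theory. \emph{Yokohama Math. J.} 23 (1975), 31--54.
\bibitem{Ose} V. I. Oseledets. A multiplicative ergodic theorem. \emph{Trans. Moscow Math. Soc.} 19 (1968), 197--231.
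\bibitem{Rio} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai. Construction and properties of invariant measurable partitions. \emph{Dokl. Akad. Nauk SSSR} 141 (1961), 1038--1041.
\bibitem{Ros} M. Rosenblatt. A central limit theorem and a strong mixing condition. \emph{Proc. Natl. Acad. Sci. USA} 42 (1956), 43--47.
\bibitem{Sch} K. Schmidt. Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions. \emph{Ergodic Theory Dynam. Systems} 1 (1981), 223--236.
\bibitem{Sin} Ya. G. Sinai. Gibbs measures in ergodic theory. \emph{Russian Math. Surveys} 27 (1972), no.~4, 21--69.
\end{thebibliography}

\end{document}
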